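\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\newcommand{\ov}{\overline}
\newcommand{\CA}{\operatorname{CA}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Virtual embeddings of spherical Artin groups]{There are no virtual embeddings between non-commensurable irreducible spherical Artin groups of the same rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soroko proved that the Artin groups of types $F_4$ and $H_4$ are not commensurable with that of type $D_4$, and asked whether, for $F_4$, an embedding of infinite index could still exist. We rule out such embeddings for all types. Let $G$ be a finite index subgroup of an irreducible spherical Artin group of rank $n\ge3$. We show that a single nontrivial element of $G$ is killed by every homomorphism to every irreducible spherical Artin group of rank at most $n$ that is not commensurable with $G$. As a key step, we prove that the Burau representation is faithful on abelian subgroups of maximal rank.
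\end{abstract}

\maketitle

\section{Introduction}
The irreducible Artin groups of spherical type are the groups $A[\Gamma]$ whose Coxeter graph $\Gamma$ is one of $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, $I_2(m)$. Cumplido and Paris~\cite{CP} showed that commensurable groups in this list have equal rank, that all those of rank $2$ are commensurable, and that in rank $n\ge3$ the commensurability class of $A[A_n]$ contains only one other member of the list, $A[B_n]$. Of the six pairs they left open, Soroko~\cite{Sor} settled $(F_4,D_4)$ and $(H_4,D_4)$. He identified the abstract commensurator of the central quotient $\ov{A[D_4]}$ with the extended mapping class group $\mathcal M^*(\Sigma_{1,0},\mathcal P_3)$ of the thrice-punctured torus, and he ended by asking whether $\ov{A[F_4]}$ embeds into this group with image of infinite index.

Non-commensurability says nothing about embeddings of infinite index. Our main result excludes them, for all types, and shows that even all homomorphisms taken together fail to be injective.

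\begin{thm}\label{thm:main}
Let $\Gamma$ be a connected Coxeter graph of spherical type and of rank $n\ge3$, and let $G$ be a finite index subgroup of $A[\Gamma]$. There is an element $w\ne1$ of $G$ with the following property. If $\Omega$ is a connected Coxeter graph of spherical type and of rank at most $n$, with $\Omega\ne\Gamma$ and $\{\Gamma,\Omega\}\ne\{A_n,B_n\}$, then every homomorphism $G\to A[\Omega]$ sends $w$ to $1$.
\end{thm}

The bound on the rank of $\Omega$ cannot be raised, since $A[A_n]\subset A[D_{n+1}]$. We say that a group \emph{virtually embeds} into another if one of its finite index subgroups does.

\begin{cor}\label{cor:equiv}
For connected Coxeter graphs $\Gamma,\Omega$ of spherical type and of the same rank $n\ge3$, the following are equivalent:
\begin{enumerate}
\item $A[\Gamma]$ virtually embeds into $A[\Omega]$;
\item $\ov{A[\Gamma]}$ virtually embeds into $\ov{A[\Omega]}$;
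\item $A[\Gamma]$ and $A[\Omega]$ have finite index subgroups with the same existential theory;
\item $A[\Gamma]$ and $A[\Omega]$ are commensurable;
\item $\Gamma=\Omega$ or $\{\Gamma,\Omega\}=\{A_n,B_n\}$.
\end{enumerate}
\end{cor}

The equivalence of (4) and (5) contains the main theorem of~\cite{Sor} and covers the other four pairs from~\cite{CP}. Concerning (3), Cassella, Paolini and Paolini~\cite{CPP} distinguished the groups $A[\Gamma]$ themselves by their elementary theories, using torsion in the central quotients, which disappears in finite index subgroups. Since $\ov{A[D_4]}$ has finite index in $\mathcal M^*(\Sigma_{1,0},\mathcal P_3)$, part (2) answers Soroko's question.

\begin{cor}
Neither $\ov{A[F_4]}$ nor $\ov{A[H_4]}$ virtually embeds into $\mathcal M^*(\Sigma_{1,0},\mathcal P_3)$.
\end{cor}

The arguments in~\cite{CP,Sor} need a description of the abstract commensurator, and they are partly computer-assisted. We use neither commensurators nor computers. Instead we compose a homomorphism $G\to A[\Omega]$ with the Burau representation of $A[\Omega]$. If finitely many explicit commutators survive, then a power of each conjugate of a standard generator of $A[\Gamma]$ acts, up to a scalar, as a unitary reflection. The resulting configuration of lines is rigid enough to determine the invariant Hermitian form up to a few integer parameters. We then compare this form with the one prescribed by $\Omega$.

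Several ingredients have antecedents. Recognizing twists through abelian subgroups of maximal rank is a standard device for mapping class groups, see~\cite{BeM,BM}. The Burau representation was related to the dual Garside structure in~\cite{CI,LQ}, and noncrossing partitions were placed inside a spherical building in~\cite{BW1,BMc}. Supports of top-dimensional cycles are used in a similar spirit in~\cite{BKS}. The signature formula in Section~\ref{sec:A} is that of Deligne and Mostow~\cite{DM}.

Section~\ref{sec:prel} lists the results we quote. Section~\ref{sec:burau} treats abelian subgroups of maximal rank (Theorem~\ref{thm:flat}). In Section~\ref{sec:lines} we construct the lines and reduce Theorem~\ref{thm:main} to Propositions~\ref{prop:DEFH} and~\ref{prop:A}. Section~\ref{sec:rigid} establishes relations among the lines, and the two propositions are proved in Sections~\ref{sec:DEFH} and~\ref{sec:A}.

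\section{Preliminaries}\label{sec:prel}
All Coxeter graphs below are connected and of spherical type, so they are trees. We write $S$ for the set of standard generators of $A[\Gamma]$, $m_{st}$ for the entries of the Coxeter matrix, $W[\Gamma]$ for the Coxeter group, and $\CA[\Gamma]$ for the kernel of $A[\Gamma]\to W[\Gamma]$. A bar over a group denotes its quotient by the center. For $X\subseteq S$, let $A_X$ be the subgroup generated by $X$ and let $\Delta_X$ be its Garside element, so that $\Delta_X^2$ is central in $A_X$. The graphs $A_n$, $F_4$, $H_n$ are paths $s_1,\dots,s_n$, with $m_{23}=4$ for $F_4$ and $m_{12}=5$ for $H_n$.

\begin{prop}\label{prop:facts}
Let $\Gamma$ have rank at least $2$.
\begin{enumerate}
\item $\CA[\Gamma]\cong\ov{\CA[\Gamma]}\times\Z$, and $\ov{\CA[\Gamma]}$ has finite index in $\ov{A[\Gamma]}$. Two irreducible spherical Artin groups are commensurable if and only if their central quotients are. The group $A[B_n]$ embeds into $A[A_n]$ with finite index. See~\cite{CP}.
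\item $\CA[\Gamma]$ is bi-orderable~\cite{Mar}. Hence it is torsion-free, and two of its elements commute as soon as some nonzero powers of them do.
\item Nilpotent subgroups of $A[\Gamma]$ are virtually abelian~\cite{Best}.
\item If $X$, $Y$ and $X\cup Y$ are connected subsets of $S$, and neither of $X,Y$ contains the other, then no nonzero powers of $\Delta_X^2$ and $\Delta_Y^2$ commute~\cite[Th.\,2.2, Lemma\,4.6]{CGGW}.
\item $\ov{A[\Gamma]}$ is acylindrically hyperbolic~\cite{CW}.
\end{enumerate}
\end{prop}

Let $S=\{s_1,\dots,s_n\}$ and $\delta=s_1\cdots s_n$. A \emph{factorization} of $\delta$ is a tuple obtained from $(s_1,\dots,s_n)$ by Hurwitz moves $(t,t')\mapsto(tt't^{-1},t)$ on consecutive entries, and their inverses. An element is \emph{simple} if it equals $t_1\cdots t_r$ for some factorization $(t_1,\dots,t_n)$ and some $r$. We need two properties of the dual Garside structure.

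\begin{thm}[\cite{Bes,BW1,BW2}, {\cite[Th.\,3.1]{CMW}}]\label{thm:dual}\
\begin{enumerate}
\item Let $\mathcal X$ be the simplicial complex whose maximal simplices are the sets $\{x,xt_1,xt_1t_2,\dots,x\delta\}$, where $x\in A[\Gamma]$ and $(t_1,\dots,t_n)$ is a factorization. Then $\mathcal X$ is contractible and locally finite, and $A[\Gamma]$ acts freely on it.
\item A simple element $u$ is determined by the subspace $\im(u-1)$ of the reflection representation of $W[\Gamma]$. For $u=t_1\cdots t_r$ as above, the roots of $t_1,\dots,t_r$ form a basis of this subspace.
\end{enumerate}
\end{thm}

Let $h$ be the Coxeter number and $e_1\le\dots\le e_n$ the exponents, see Table~\ref{tab}. The matrix $C$ with zero diagonal and off-diagonal entries $2\cos(\pi/m_{st})$ has eigenvalues $2\cos(\pi e_j/h)$; see~\cite{Bou}.

\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
type & $h$ & exponents\\
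\hline
$A_n$ & $n+1$ & $1,2,\dots,n$\\
$D_n$ & $2n-2$ & $1,3,\dots,2n-3$ and $n-1$\\
$E_6$ & $12$ & $1,4,5,7,8,11$\\
$E_7$ & $18$ & $1,5,7,9,11,13,17$\\
$E_8$ & $30$ & $1,7,11,13,17,19,23,29$\\
$F_4$ & $12$ & $1,5,7,11$\\
$H_3$ & $10$ & $1,5,9$\\
$H_4$ & $30$ & $1,11,19,29$\\
\hline
\end{tabular}
\medskip
\caption{Coxeter numbers and exponents.\label{tab}}
\end{table}

Finally, let $B$ be a Hermitian form, linear in the first variable, over a field with involution. For a scalar $u\ne0$ put $u^*=1/\bar u$. For a non-isotropic line $\ell$, let $R(\ell,u)$ be the map that multiplies $\ell$ by $u$ and fixes $\ell^\perp$ pointwise. It is unitary if $u=u^*$. For non-isotropic vectors $v,v'$ put
\[
\gamma(v,v')=\frac{B(v,v')B(v',v)}{B(v,v)B(v',v')}.
\]
This is the trace of the product of the orthogonal projections onto the two lines. Two forms are \emph{similar} if they differ by a change of basis and a nonzero self-conjugate factor.

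\begin{lem}\label{lem:tree}
Let $v_1,\dots,v_n$ be non-isotropic vectors whose non-orthogonal pairs form a tree. Their Gram matrix is determined up to similarity by the numbers $\gamma_{ij}=\gamma(v_i,v_j)$, and is similar to a matrix over the field they generate.
\end{lem}
\begin{proof}
Rescale $B$ and the vectors so that $B(v_1,v_1)=1$ and $B(v_i,v_j)=1$ along the edges. Then $B(v_i,v_i)B(v_j,v_j)=1/\gamma_{ij}$ along the edges, which determines the diagonal.
\end{proof}

\section{The Burau representation and abelian subgroups of maximal rank}\label{sec:burau}
Let $\Omega$ have rank $n\ge3$. Let $\Bbbk\subset\mathbb R$ be the field generated by the entries of its matrix $C$, and let $K=\Bbbk(q)$, with the involution $\bar q=q^{-1}$. A \emph{monomial} is an element $\pm q^m$ with $m\in\Z$. We embed $K$ into the algebraically closed field $\K$ of Puiseux series over $\C$. It has a valuation $\nu$ with $\nu(q)=1$, valuation ring $\mathcal O$ and residue field $\C$.

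On $K^n$, with basis $\alpha_1,\dots,\alpha_n$, define a bilinear form by letting $\langle\alpha_i,\alpha_j\rangle$ be $0$, $1$ or $-2\cos(\pi/m_{ij})$ according as $i<j$, $i=j$ or $i>j$. Then
\[
B(x,y)=\frac{\langle x,\bar y\rangle+q\langle\bar y,x\rangle}{1+q}
\]
is Hermitian. For $v\in\Bbbk^n$ with $\langle v,v\rangle=1$, put $T_v=R(Kv,-q)$. Explicitly,
\[
T_v(x)=x-\bigl(\langle x,v\rangle+q\langle v,x\rangle\bigr)v,\qquad
T_v^{-1}(x)=x-\bigl(q^{-1}\langle x,v\rangle+\langle v,x\rangle\bigr)v.
\]
The \emph{Burau representation} $\beta\colon A[\Omega]\to \mathrm{GL}_n(\Bbbk[q^{\pm1}])$ is given by $s_i\mapsto T_{\alpha_i}$. Up to sign it is the reflection representation of the Hecke algebra~\cite{CIK}. It preserves $B$, and at $q=1$ it becomes the reflection representation of $W[\Omega]$.

We will specialize $q=e^{2\pi i\theta}$, always ignoring finitely many points of the circle. Since $\Omega$ is a tree, the matrix of $B$ is then conjugate to $I-C/(2\cos\pi\theta)$ by a diagonal unitary matrix. So for $|\theta|<1/2$ its signature, the number of positive eigenvalues minus the number of negative ones, is
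\begin{equation}\label{eq:sigma}
\sigma(\theta)=n-2\,\#\{j\mid e_j<h|\theta|\}\ge0.
\end{equation}
In particular, $B$ is definite exactly when $|\theta|<1/h$.

\begin{lem}\label{lem:simple}
Let $u=t_1\cdots t_r$ be simple. Then $\beta(u)^{-1}=q^{-1}P+Q$, where $P,Q$ are constant matrices and the kernel of $P$ is
\[
L(u)=\{x\in\C^n\mid\langle x,y\rangle=0\text{ for all }y\in\im(u-1)\}.
\]
This subspace has codimension $r$ and determines $u$.
\end{lem}
\begin{proof}
For every factorization there are $v_i\in\Bbbk^n$ with $\langle v_i,v_i\rangle=1$, $\beta(t_i)=T_{v_i}$, and $\langle v_i,v_j\rangle=0$ for $i<j$. Indeed, this holds for $(s_1,\dots,s_n)$. A Hurwitz move or its inverse replaces consecutive vectors $(v,v')$ by $(v'-\langle v',v\rangle v,\,v)$ or by $(v',\,v-\langle v',v\rangle v')$, which preserves the conditions.

Applying $T_{v_1}^{-1},\dots,T_{v_r}^{-1}$ in turn, we get $\beta(u)^{-1}x=x-\sum_{i\le r}\lambda_iv_i$, where
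\[
\lambda_i+\sum_{j<i}\langle v_i,v_j\rangle\lambda_j=q^{-1}\langle x,v_i\rangle+\langle v_i,x\rangle .
\]
This system is unitriangular with constant coefficients, and the $v_i$ form a basis of $\im(u-1)$. This gives the first assertion. The second follows from Theorem~\ref{thm:dual}(2), since $\langle\ ,\ \rangle$ is nondegenerate.
\end{proof}

\begin{thm}\label{thm:flat}
Let $H\subset A[\Omega]$ be free abelian of rank $n$. Triangularize $\beta(H)$ over $\K$, and let $\chi_1,\dots,\chi_n\colon H\to\K^\times$ be the diagonal characters. Then $\nu\chi_1,\dots,\nu\chi_n$ form a basis of $\Hom(H,\Q)$. In particular, no nontrivial element of $H$ has unipotent image under $\beta$.
\end{thm}
\begin{proof}
Since $H_n(H\backslash\mathcal X)\cong\Z$, there is a nonzero $H$-invariant $n$-cycle $Z$ in $\mathcal X$ supported on finitely many $H$-orbits of simplices. Order the vertices of each simplex by exponent sum. In an $n$-simplex the exponent sums are consecutive, and the last vertex is the first one times $\delta$. Let $\Sigma$ be the set of first vertices of the $n$-simplices occurring in $Z$.

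\textit{Claim 1. All vertices of simplices occurring in $Z$ lie in $\Sigma$.}
Let $(x_0,\dots,x_n)$ occur in $Z$. The only other $n$-simplex containing the face $(x_1,\dots,x_n)$ is $(x_1,\dots,x_n,x_1\delta)$, so it occurs too. Now iterate.

\textit{Claim 2. For every $x\in\Sigma$ and every complete flag in $\C^n$, some simplex $(x,xu_1,\dots,xu_n)$ occurring in $Z$ has each $L(u_r)$ in general position with each member of the flag.}
A face containing $x$ and $x\delta$ lies only in $n$-simplices with first vertex $x$. Hence, by Lemma~\ref{lem:simple}, the flags $L(u_1)\supset\dots\supset L(u_{n-1})$, taken with the coefficients of $Z$, form a nonzero top-dimensional cycle in the Tits building of $\C^n$. Removing from this building the open chambers opposite to a given chamber leaves a contractible complex; see the proof of the Solomon--Tits theorem in~\cite[Ch.\,4]{AB}. So the cycle involves a chamber opposite to the given flag.

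Let $U_1\subset\dots\subset U_n=\K^n$ be the $H$-invariant flag, and let $\omega_k$ span $\Lambda^kU_k$. Define the valuation of a vector to be the least valuation of its coordinates, and put $f_k(x)=\nu(\beta(x)^{-1}\omega_k)$. For $g\in H$,
\begin{equation}\label{eq:equiv}
f_k(gx)=f_k(x)-(\nu\chi_1+\dots+\nu\chi_k)(g).
\end{equation}

\textit{Claim 3. For $x\in\Sigma$ and $1\le r\le n$ there is $x'\in\Sigma$ with $f_k(x')=f_k(x)-\min(k,r)$ for all $k$.}
Intersect the flag $\beta(x)^{-1}U_\bullet$ with $\mathcal O^n$, reduce it to a flag in $\C^n$, and apply Claim~2. Put $x'=xu_r$, which lies in $\Sigma$ by Claim~1. Choose a basis of $\C^n$ whose last $n-r$ vectors span $L(u_r)$. Let $D$ multiply the first $r$ vectors by $q^{-1}$ and fix the others. By Lemma~\ref{lem:simple}, $\beta(u_r)^{-1}D^{-1}$ has entries in $\mathcal O$. Its determinant is $\pm1$, so it preserves valuations, and $f_k(x')=\nu(D\beta(x)^{-1}\omega_k)$.

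The map $D$ multiplies a Pl\"ucker coordinate by $q^{-j}$, where $j\le\min(k,r)$ is the number of its indices among the first $r$. By general position, some coordinate of $\beta(x)^{-1}\omega_k$ of least valuation has $j=\min(k,r)$. This proves the claim.

Suppose now that $\sum_kc_k(\nu\chi_1+\dots+\nu\chi_k)=0$ with $c_k\in\Q$. By~\eqref{eq:equiv}, the function $\sum_kc_kf_k$ is $H$-invariant, hence bounded on $\Sigma$. Iterating Claim~3 with a fixed $r$ gives $\sum_kc_k\min(k,r)=0$. The matrix $(\min(k,r))$ has determinant $1$, so all $c_k$ vanish.
\end{proof}

\section{Lines attached to the conjugates of the standard generators}\label{sec:lines}
Let $\Gamma$, $n$ and $G$ be as in Theorem~\ref{thm:main}. By Proposition~\ref{prop:facts}(1) we may replace $B_n$ by $A_n$, both as source and as target. From now on neither $\Gamma$ nor $\Omega$ is $B_n$.

There are only finitely many homomorphisms from $G$ to the groups $W[\Omega]$ of ranks $3,\dots,n$. Choose a finite index normal subgroup $G_0$ of $A[\Gamma]$ contained in all their kernels and in $\CA[\Gamma]$. Choose an even $N>0$ such that $g^N\in G_0$ for all $g\in A[\Gamma]$.

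A \emph{frame} is a family $(gsg^{-1})_{s\in S}$ with $g\in A[\Gamma]$. We regard it as a copy of $\Gamma$, and define $A_X$ and $\Delta_X$ for its subsets by conjugation. An \emph{edge} is an ordered pair of adjacent members of a frame. An ordering $a_1,\dots,a_n$ of a frame is \emph{connected} if each set $X_i=\{a_1,\dots,a_i\}$ is connected. For such an ordering put
\[
z_i=\Delta_{X_i}^N\quad(i\le n),\qquad z_i'=\Delta_{X_{i-1}\cup\{a_{i+1}\}}^N,\qquad c_i=[z_i,z_i']\quad(i<n).
\]
Inclusions between the subsets show that the $z_i$ commute, that $z_i'$ commutes with $z_j$ for $j\ne i$, and that $z_i'$ commutes with $z_j'$ for $|i-j|\ge2$. Proposition~\ref{prop:facts}(4), applied to $X_i$ and to the component of $a_{i+1}$ in $X_{i-1}\cup\{a_{i+1}\}$, shows that $c_i\ne1$.

We call the elements $c_i$, for all frames and all connected orderings, the \emph{test commutators}. A homomorphism $\varphi\colon G\to A[\Omega]$ is \emph{nondegenerate} if it kills none of them. Lemma~\ref{lem:rank} and Propositions~\ref{prop:DEFH} and~\ref{prop:A} will show:
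\begin{equation}\label{eq:goal}\tag{$*$}
\text{if $\Omega$ has rank at most $n$ and a nondegenerate $\varphi$ exists, then $\Omega=\Gamma$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming \eqref{eq:goal}]
The test commutators fall into finitely many $G$-conjugacy classes, so they have finitely many normal closures in $G$. It suffices to find $w\ne1$ in the intersection of these closures. They lie in the commutator subgroup of $\CA[\Gamma]$, which is torsion-free and injects into $\ov{A[\Gamma]}$.

Acylindrical hyperbolicity passes to finite index subgroups and to infinite normal subgroups, and it fails for a direct product of two infinite groups~\cite{Osin}. By Proposition~\ref{prop:facts}(5), two infinite normal subgroups of the image of $G$ in $\ov{A[\Gamma]}$ therefore intersect nontrivially. Induction on the number of closures finishes the proof.
\end{proof}

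\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By Proposition~\ref{prop:facts}(1), condition (5) implies all the others, and (2) implies (1). Clearly (4) implies (1), and (1) implies (5) by Theorem~\ref{thm:main}. Finally, a finite index subgroup $G$ of $A[\Gamma]$ is finitely presented. The existence of a solution of its relations in which $w\ne1$ is an existential sentence. It holds in $G$, and unless (5) holds it fails in every subgroup of $A[\Omega]$. So (3) implies (5).
\end{proof}

For the rest of the paper we fix a nondegenerate $\varphi\colon G\to A[\Omega]$, where $\Omega$ has rank at most $n$. We may assume that $\varphi(\Delta_S^N)\ne1$. Otherwise multiply $\varphi(g)$ by $\Delta^{2k}$, where $\Delta$ is the Garside element of $A[\Omega]$ and $k$ is the exponent sum of $g$; this does not change the images of commutators.

\begin{lem}\label{lem:rank}
The graph $\Omega$ has rank $n$. For every connected ordering, $\varphi(z_1),\dots,\varphi(z_n)$ generate a free abelian group of rank $n$, and this remains true if one $z_i$ with $i<n$ is replaced by $c_i$.
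\end{lem}
\begin{proof}
Rank $1$ is clearly impossible. In rank $2$ the group $\ov{A[\Omega]}$ is a free product of two cyclic groups, so its nontrivial elements have cyclic centralizers. The non-central element $\varphi(z_2)$ would then have abelian centralizer, forcing $\varphi(c_1)=1$. So the rank is at least $3$, and $\varphi(G_0)\subset\CA[\Omega]$.

If $\prod_j\varphi(z_j)^{k_j}=1$, then $\varphi(z_i)^{k_i}$ commutes with $\varphi(z_i')$ for each $i<n$. Proposition~\ref{prop:facts}(2) gives $k_i=0$ for $i<n$, and then $k_n=0$. Thus $A[\Omega]$ contains $\Z^n$, and its rank, which equals $\dim\mathcal X$, is $n$.

By Proposition~\ref{prop:facts}(2),(3), the group $\langle\varphi(z_i),\varphi(z_i')\rangle$ is not nilpotent. Hence neither $\varphi(c_i)$ nor any nonzero power of it centralizes this group. As the $\varphi(z_j)$ with $j\ne i$ do centralize it, the last assertion follows.
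\end{proof}

Put $\rho=\beta\circ\varphi$.

\begin{prop}\label{prop:lines}\
\begin{enumerate}
\item For each member $a$ of a frame, $\rho(a^N)$ is a monomial times $R(\ell(a),\pm q^{\kappa(a)})$, for a unique non-isotropic line $\ell(a)\subset K^n$ and a unique integer $\kappa(a)\ne0$. For $g\in G_0$ we have $\ell(gag^{-1})=\rho(g)\ell(a)$ and $\kappa(gag^{-1})=\kappa(a)$.
\item The lines of a path in a frame are linearly independent. The lines of two distinct members of a frame are orthogonal if and only if these members commute.
\item If $(a,b)$ is an edge, then $\ell(aba^{-1})\subset\ell(a)+\ell(b)$.
\item Let $X$ be a connected subset of a frame with $|X|=n-1$. For $a\in X$, let $\hat\kappa(a)$ be the average of $\kappa(gag^{-1})$ over $g\in A_X/(A_X\cap G_0)$. Then the sum of $\hat\kappa$ over the letters of a positive word for $\Delta_X$ is nonzero.
\end{enumerate}
\end{prop}
\begin{proof}
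Fix a connected ordering. Apply Theorem~\ref{thm:flat} to $H=\langle\varphi(z_1),\dots,\varphi(z_n)\rangle$. The characters $\chi_k$ are distinct, so they have an eigenbasis $v_1,\dots,v_n$ over $\K$.

For $i<n$ put $J_i=\langle\rho(z_i),\rho(z_i')\rangle$. This group preserves the common eigenspaces of the $\rho(z_j)$, $j\ne i$. By Lemma~\ref{lem:rank} and Theorem~\ref{thm:flat}, the commutator $\rho(c_i)$ is not unipotent, so $J_i$ is not triangularizable. Hence two characters $\chi_k,\chi_l$ agree on all $\varphi(z_j)$ with $j\ne i$. The annihilator of these elements in $\Hom(H,\Q)$ is a line, and it is spanned by $\nu\chi_k-\nu\chi_l$, so the pair $\{k,l\}$ is unique. It follows that $J_i$ acts irreducibly on the plane $\Pi_i=\K v_k+\K v_l$ and preserves the other basis lines.

The $n-1$ differences $\nu\chi_k-\nu\chi_l$ obtained in this way are linearly independent, so the pairs $\{k,l\}$ form a tree on $\{1,\dots,n\}$. If $|i-j|\ge2$, then $J_j$ commutes with $J_i$, so it acts on $\Pi_i$ by scalars. As it is irreducible on $\Pi_j$, we get $\Pi_i\cap\Pi_j=0$. The tree is therefore a path with its edges in order, and we may renumber so that $\Pi_i=\K v_i+\K v_{i+1}$. Thus, for $i<n$, the map $\rho(z_i)$ has exactly two eigenspaces, spanned by $v_1,\dots,v_i$ and by $v_{i+1},\dots,v_n$, and its two eigenvalues have different valuations.

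(1) Take $a_1=a$. The eigenvalues of $\rho(a^N)$ have different multiplicities $1$ and $n-1$, so they lie in $K$. They and their inverses are integral over $\Bbbk[q^{\pm1}]$, so they have the form $cq^m$. By unitarity, $\lambda\mapsto\lambda^*$ preserves the spectrum with multiplicities, so it fixes each eigenvalue. Hence $c=\pm1$ and the two eigenspaces are orthogonal. The equivariance is immediate.

(3) Take $a_1=a$ and $a_2=b$, so that $z_1'=b^N$. Irreducibility of $J_1$ on $\Pi_1$ shows that $\ell(a)$ and $\ell(b)$ span $\Pi_1$ and are not orthogonal. This plane is the eigenspace of $\rho(z_2)$ containing $\ell(a)$. Conjugating the frame by $a$ changes neither $a$ nor $z_2$, so the plane also contains $\ell(aba^{-1})$.

(2) Extend a path $a_1,\dots,a_k$ to a connected ordering, and let $2\le i<k$. By Schur's lemma, $\rho(z_i)$ is scalar on $\ell(a_j)+\ell(a_{j+1})$ for each $j<i$, hence on $\ell(a_1)+\dots+\ell(a_i)$. If this sum contained $\ell(a_{i+1})$, the unitary map $\rho(z_i)$ would commute with $\rho(a_{i+1}^N)$. It would then commute with $\rho(z_i')=\rho(z_{i-1}a_{i+1}^N)$, which is false. This proves independence. In particular, distinct members $a,b$ of a frame have distinct lines. If they commute, then $\ell(b)$ is an eigenline of $\rho(a^N)$, so it is orthogonal to $\ell(a)$. The converse was seen in (3).

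(4) Let $U$ and $U'$ be the eigenspaces of $\rho(\Delta_X^N)$, of dimensions $n-1$ and $1$. Define a homomorphism $d\colon A_X\cap G_0\to\Q$ by
\[
d(g)=\nu\det(\rho(g)|_U)-(n-1)\,\nu\det(\rho(g)|_{U'}).
\]
Then $d(\Delta_X^N)\ne0$. If $b$ is an $A_X$-conjugate of a member of $X$, there is a connected ordering of a frame with $a_1=b$ and $z_{n-1}=\Delta_X^N$. So $\ell(b)\subset U$ and $d(b^N)=\kappa(b)$. By the transfer, the average of the $A_X$-conjugates of $d$ extends to a homomorphism $A_X\to\Q$. It sends $a\in X$ to $\hat\kappa(a)/N$, and it sends the central element $\Delta_X^N$ to $d(\Delta_X^N)\ne0$.
\end{proof}

\section{Rigidity of the configuration of lines}\label{sec:rigid}
Let $(a,b)$ be an edge. The lines $\ell(b)$ and $\ell(aba^{-1})$ lie in a common plane with $\ell(a)$, and neither is equal or orthogonal to $\ell(a)$. So there is a unique $u(a,b)\in K^\times$ with
\[
\ell(aba^{-1})=R\bigl(\ell(a),u(a,b)\bigr)\,\ell(b).
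\]
Below, $v_a$ denotes a vector spanning $\ell(a)$, and $\gamma(a,b)=\gamma(v_a,v_b)$. If $v_b+\lambda v_a$ spans $\ell(aba^{-1})$, then
\begin{equation}\label{eq:u}
u(a,b)=B(v_b+\lambda v_a,v_a)/B(v_b,v_a).
\end{equation}

\begin{prop}\label{prop:rules}
Let $(a,b)$ be an edge, and in \textup{(1)} and \textup{(2)} let $c$ be a third member of the same frame.
\begin{enumerate}
\item If $c$ commutes with $a$, then $u(a,cbc^{-1})=u(a,b)$.
\item If $c$ is adjacent to $a$, then $u(a,c)=u(a,b)^*$.
\item $u(a,aba^{-1})=u(a,b)^*$.
\item $u(a,b)u(a,b)^*=\pm q^{2\kappa(a)/N}$ is a nonconstant monomial.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume that $a,b,c$ is a path. Put $b'=cbc^{-1}$. The line $\ell(b')$ is the intersection of the distinct planes $\ell(a)+\ell(b')$ and $\ell(b)+\ell(c)$. The map $R(\ell(a),u(a,b))$ preserves the first plane and takes the second to $\ell(aba^{-1})+\ell(c)$. Both image planes contain $\ell(ab'a^{-1})$, because $ab'a^{-1}=c(aba^{-1})c^{-1}$.

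(2) Let $\pi$ be the orthogonal projection onto $\ell(a)$. The lines of $b$ and $c$ are orthogonal, and so are those of $aba^{-1}$ and $aca^{-1}$. Subtracting the two orthogonality relations gives
\[
\bigl(u(a,b)\ov{u(a,c)}-1\bigr)B(\pi v_b,\pi v_c)=0,
\]
and the last factor is nonzero.

(3) First let $b,c$ be distinct neighbors of $a$ with $m_{ac}=3$. Put
\[
b'=aba^{-1},\qquad c'=a^{-1}ca=cac^{-1},\qquad d=cb'c^{-1}=c'bc'^{-1}.
\]
Conjugating $(a,b)$ by $ac$ and by $c$ shows that $(c,b')$ and $(c',b)$ are edges. Conjugating $(b,c)$ by $ca$ gives $(d,a)$, so $\ell(d)\perp\ell(a)$.

Since $(a,c')$ and $(c,c')$ are edges, we can choose the independent vectors $v_a,v_b,v_c$ so that $v_c+v_a$ spans $\ell(c')$. Let $v_b+\lambda v_a$ span $\ell(b')$. The line $\ell(d)$ lies in the two planes $\ell(c)+\ell(b')$ and $\ell(c')+\ell(b)$, so it is spanned by $v_b+\lambda(v_a+v_c)$. Hence $B(v_b,v_a)=-\lambda B(v_a+v_c,v_a)$, and~\eqref{eq:u} gives
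\[
u(a,b)=\frac{B(v_c,v_a)}{B(v_a+v_c,v_a)}=u(a,a^{-1}ca).
\]
Apply this to the frame conjugated by $a$, and use (2). We get $u(a,aba^{-1})=u(a,c)=u(a,b)^*$, and also $u(a,aca^{-1})=u(a,aba^{-1})^*=u(a,c)^*$.

At most one label of $\Gamma$ exceeds $3$, so this proves (3) whenever $a$ is not a leaf. If $a$ is a leaf, then $m_{ab}$ is odd because $\Gamma\ne B_n$. Conjugation by $\Delta_{\{a,b\}}$ then exchanges $a$ and $b$, so $(a,b)$ is an edge of a frame in which $a$ is not a leaf.

(4) Write $u=u(a,b)$. By (3), $\ell(a^Nba^{-N})=R(\ell(a),(uu^*)^{N/2})\,\ell(b)$. This line is also $\rho(a^N)\ell(b)$. Hence $(uu^*)^{N/2}=\pm q^{\kappa(a)}$, and the assertion follows because $uu^*\in\mathbb R(q)$.
\end{proof}

For $u\ne1$ put $Y(u)=(u-1)/(\bar u-1)$.

\begin{lem}\label{lem:triangle}
Let $(a,b)$ be an edge with $m_{ab}=3$. The triple
\[
(y',y,y'')=\bigl(Y(u(a,b)^*),\ Y(u(a,b)),\ Y(u(b,a)^*)\bigr)
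\]
is well defined and consists of monomials different from $1$, with nonconstant pairwise products. We have $y'y=u(a,b)u(a,b)^*$ and
\begin{equation}\label{eq:gamma}
\gamma(a,b)=\frac{y(1-y')(1-y'')}{(1-yy')(1-yy'')}.
\end{equation}
The triple of $(b,a)$ is $(y'',y,y')$, and the triple of $(a,aba^{-1})$ is $(y,y',y'')$.
\end{lem}
\begin{proof}
Put $c=aba^{-1}=b^{-1}ab$. Conjugation by $ab$ permutes $a,b,c$ cyclically, so any two of them form an edge. Their lines are distinct and coplanar, and we may assume $v_a+v_b+v_c=0$. Put
\[
p_c=B(v_a,v_b),\qquad p_a=B(v_b,v_c),\qquad p_b=B(v_c,v_a),\qquad y_x=p_x/\bar p_x .
\]
Then $B(v_a,v_a)=-p_b-\bar p_c$, and~\eqref{eq:u} gives $u(a,b)=-p_b/\bar p_c\ne1$. Therefore
\[
Y(u(a,b))=y_c,\qquad Y(u(a,b)^*)=y_b,\qquad u(a,b)u(a,b)^*=y_by_c,
\]
and likewise after a cyclic permutation of the letters. By Proposition~\ref{prop:rules}(3), $u(b,a)=u(b,c)^*$ and $u(a,c)=u(a,b)^*$. This gives $(y',y,y'')=(y_b,y_c,y_a)$ and the last sentence of the lemma. The pairwise products are nonconstant monomials by Proposition~\ref{prop:rules}(4). So each $y_x^2$ is a monomial, and hence so is $y_x$.

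Since each $B(v_x,v_x)$ is self-conjugate, $\tau=p_x-\bar p_x$ does not depend on $x$. It is nonzero, as otherwise all $y_x$ would equal $1$. Thus $y_x\ne1$ and $\bar p_x=\tau/(y_x-1)$. Substituting into $\gamma(a,b)=p_c\bar p_c/\bigl((p_b+\bar p_c)(p_c+\bar p_a)\bigr)$ gives~\eqref{eq:gamma}.
\end{proof}

The next lemma disposes of most cases in which the target has type $H_n$.

\begin{lem}\label{lem:galois}
If $\Gamma$ is a path and $\gamma(a,b)\in\Q(q)$ for all edges of some frame, then $\Omega\ne H_n$.
\end{lem}
\begin{proof}
Suppose that $\Omega=H_n$. The lines of the frame give a basis of $K^n$, so by Lemma~\ref{lem:tree} the form $B$ is similar to its Galois conjugate under $\sqrt5\mapsto-\sqrt5$. For the conjugate form the role of $C$ is played by the matrix in which $2\cos(\pi/5)$ is lowered to $2\cos(2\pi/5)$. By the Perron--Frobenius theorem its largest eigenvalue is strictly smaller. So for $\theta$ slightly above $1/h$ the conjugate form is definite while $B$ is not, a contradiction.
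\end{proof}

\section{Non-embeddability of Artin groups of types \texorpdfstring{$D_n$, $E_n$, $F_4$ and $H_n$}{Dn, En, F4 and Hn}}\label{sec:DEFH}
In this section $\Gamma\ne A_n$. For adjacent $s_i,s_j$ and $g\in A[\Gamma]$ write $u_{ij}(g)=u(gs_ig^{-1},gs_jg^{-1})$.

\begin{lem}\label{lem:const}
There are nonconstant monomials $y_1,\dots,y_n$ such that $u_{ij}(g)=-y_i$ for all $j$ and $g$. Moreover, $y_i=y_j$ if $m_{ij}$ is odd.
\end{lem}
\begin{proof}
We first show that $u=u^*$ on all edges. By Proposition~\ref{prop:rules}(2), this property passes from the function $u_{ij}$ to $u_{il}$. If $m_{ij}$ is odd it also passes to $u_{ji}$, since $u_{ji}(g\Delta_{\{s_i,s_j\}})=u_{ij}(g)$. In types $D_n$ and $E_n$ it holds at the trivalent vertex, by Proposition~\ref{prop:rules}(2) applied to the three pairs of neighbors, and so it holds everywhere.

For the other types let $r_{ij}=s_i^{-1}\Delta_{\{s_i,s_j\}}=s_js_is_j\cdots$, a word of length $m_{ij}-1$. Proposition~\ref{prop:rules} gives the rules
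\begin{gather*}
u_{ij}(gs_i)=u_{ij}(g)^*,\qquad u_{ij}(gs_l)=u_{ij}(g)\ \text{ if }m_{il}=2,\\
u_{ij}(gr_{ij})=u_{ij}(g)^*\ \text{ if $m_{ij}$ is even},\qquad
u_{ji}(gr_{ij})=u_{ij}(g)^*\ \text{ if $m_{ij}$ is odd}.
\end{gather*}
The element $\Delta=\Delta_{\{s_1,s_2,s_3\}}$ commutes with $s_1,s_2,s_3$. In type $F_4$,
\[
\Delta=(s_1s_3s_2)^3=s_3\cdot s_1\cdot r_{32}\cdot s_1\cdot r_{32},
\]
so $u_{32}(g)=u_{32}(g\Delta)=u_{32}(g)^*$. The symmetric argument applies to $u_{23}$. In type $H_n$ the braid relations give
\[
\Delta=(s_1s_3s_2)^5=s_1\cdot s_3\cdot r_{12}\cdot r_{23}\cdot s_1\cdot r_{32}\cdot r_{21}.
\]
Following $u_{12}$ along this word, we apply $*$ seven times: once for the first letter, four times for the factors $r_{ij}$, and twice to pass between $u_{21}$ and $u_{23}$. So $u_{12}(g)=u_{12}(g\Delta)=u_{12}(g)^*$.

Thus $u=u^*$ in all cases, and $u_i(g)=u_{ij}(g)$ does not depend on $j$. Also $Y(u)=-u$ whenever $u=u^*\ne1$, so Lemma~\ref{lem:triangle} gives $u_i=u_j$ if $m_{ij}=3$. The function $u_i$ is unchanged by right multiplication by $s_i$ and by the generators commuting with $s_i$. If $m_{ij}=3$, then every generator commutes with $s_i$ or with $s_j$, so $u_i=u_j$ is constant. This covers all vertices except $s_1$ in type $H_n$, where $u_1(g)=u_2(g\Delta_{\{s_1,s_2\}})$. Finally, $u_i^2$ is a nonconstant monomial by Proposition~\ref{prop:rules}(4), and hence so is $u_i$.
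\end{proof}

\begin{prop}\label{prop:DEFH}
If $\Gamma$ has type $D_n$, $E_n$, $F_4$ or $H_n$, then $\Omega=\Gamma$.
\end{prop}
\begin{proof}
Write $\gamma_{ij}=\gamma(s_i,s_j)$. If $m_{ij}=3$, then $\gamma_{ij}=y_i/(1+y_i)^2$ by~\eqref{eq:gamma}.

\textit{Types $D_n$ and $E_n$.} All $y_i$ equal one nonconstant monomial $y$. By Lemma~\ref{lem:tree}, the Gram matrix of the lines $\ell(s_i)$ is similar to the Burau form of $\Gamma$ with $q$ replaced by $y$. It is nonsingular, so it represents $B$. The map $q\mapsto y$ preserves Haar measure on the unit circle. Computing the measure of the set where $B$ is definite in two ways by~\eqref{eq:sigma}, we find that $\Gamma$ and $\Omega$ have the same Coxeter number. By Table~\ref{tab}, $\Omega=\Gamma$.

For the remaining types consider the unitary maps $R_i=R(\ell(s_i),-y_i)$. For a positive word $g=s_{i_1}\cdots s_{i_k}$, Lemma~\ref{lem:const} and induction on $k$ give $\ell(gs_jg^{-1})=R_{i_1}\cdots R_{i_k}\ell(s_j)$. Each braid relation can be written as $gs_jg^{-1}=s_l$ with $g$ positive and $y_j=y_l$, so the $R_i$ satisfy the braid relations. For adjacent $s_i,s_j$, the maps $R_i,R_j$ act absolutely irreducibly on the plane $\ell(s_i)+\ell(s_j)$. On this plane $R_iR_j$ is not scalar, has determinant $y_iy_j$, and has trace
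\[
(1+y_i)(1+y_j)\gamma_{ij}-y_i-y_j.
\]

\textit{Type $H_n$.} By Schur's lemma, $(R_1R_2)^5$ is scalar on the plane. So the ratio of the eigenvalues of $R_1R_2$ there is a primitive fifth root of unity $\zeta$. Then $2+\zeta+\zeta^{-1}=\operatorname{tr}^2/\det$ lies in $K$. Hence $\sqrt5\in\Bbbk$, and $\Omega=H_n$.

\textit{Type $F_4$.} Put $y=y_1=y_2$ and $y'=y_3=y_4$. Now $(R_2R_3)^2$ is scalar on the plane, so the trace of $R_2R_3$ there vanishes. Thus
\[
\gamma_{12}=\frac{y}{(1+y)^2},\qquad\gamma_{23}=\frac{y+y'}{(1+y)(1+y')},\qquad\gamma_{34}=\frac{y'}{(1+y')^2}.
\]
Lemma~\ref{lem:galois} excludes $\Omega=H_4$. The Gram determinant, divided by the product of the diagonal entries, equals
\[
(1-\gamma_{12})(1-\gamma_{34})-\gamma_{23}=\gamma_{12}\gamma_{34}\,(yy'+\ov{yy'}-1).
\]
So on the unit circle $\det B$ has the sign of $2\operatorname{Re}(yy')-1$. Either this sign is constant, or it is positive on one third of the circle. For $\Omega=A_4$, formula~\eqref{eq:sigma} makes $\det B$ positive on three fifths of the circle, so this case is excluded.

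Suppose that $\Omega=D_4$. Then $\det B$ is positive precisely on the arc $|\theta|<1/6$, so $yy'=q^{\pm1}$. Write $y=\varepsilon q^\mu$ and $y'=\varepsilon q^{\mu'}$ with $\varepsilon=\pm1$. The integers $\mu,\mu'$ are nonzero with sum $\pm1$, so they have opposite signs. On the same arc $B$ is definite, so $0\le\gamma_{ij}\le1$ there. Boundedness of $\gamma_{12}$ near $\theta=0$ forces $\varepsilon=1$, and then
\[
\gamma_{23}=\frac{\cos\pi(\mu-\mu')\theta}{2\cos\pi\mu\theta\,\cos\pi\mu'\theta}.
\]
This changes sign at $\theta=1/(2|\mu-\mu'|)$, so $|\mu|+|\mu'|\le3$. Hence $\{\mu,\mu'\}=\pm\{2,-1\}$.

On the other hand, by Proposition~\ref{prop:rules}(4), $\kappa$ equals $N\mu$ on the conjugates of $s_1,s_2$ and $N\mu'$ on those of $s_3,s_4$. Proposition~\ref{prop:lines}(4), applied to $(s_1s_3s_2)^3$ and $(s_4s_2s_3)^3$, gives $2\mu+\mu'\ne0$ and $\mu+2\mu'\ne0$. This contradiction leaves only $\Omega=F_4$.
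\end{proof}

\section{Non-embeddability of Artin groups of type \texorpdfstring{$A_n$}{An}}\label{sec:A}
Now let $\Gamma=A_n$, and let $a_1,\dots,a_n$ be a frame in its standard order. By Proposition~\ref{prop:rules}(2) and Lemma~\ref{lem:triangle}, the triples of consecutive edges overlap. So there are monomials $y_0,\dots,y_n$, all different from $1$, such that the triple of $(a_i,a_{i+1})$ is $(y_{i-1},y_i,y_{i+1})$. Define $y_{n+1}$ by $y_0\cdots y_{n+1}=1$. At $q=e^{2\pi i\theta}$ write $y_j=e^{2\pi i\theta_j}$, and let $\eta(t)=1-2\{t\}$, where $\{t\}$ is the fractional part.

\begin{lem}\label{lem:A}
Changing the frame realizes every permutation of $y_0,\dots,y_n$. None of $y_0,\dots,y_{n+1}$ equals $1$, and $y_iy_j$ is nonconstant for $i\ne j$. The function
\[
f(\theta)=\sum_{j=0}^{n+1}\eta(\theta_j)
\]
satisfies $|f(\theta)|=\sigma(\theta)$.
\end{lem}
\begin{proof}
Conjugating the frame by $a_i$ exchanges $y_{i-1}$ and $y_i$ and keeps the other parameters. This follows from Lemma~\ref{lem:triangle} for the triples of the edges at $a_i$, and from Proposition~\ref{prop:rules}(1) for the remaining parameters. This proves the first assertion, and also that $y_iy_j$ is nonconstant for distinct $i,j\le n$.

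We have $\kappa(a_i)=\frac N2\nu(y_{i-1}y_i)$. For $X=\{a_1,\dots,a_{n-1}\}$, the function $\hat\kappa$ therefore has the constant value $\frac Nn\nu(y_0\cdots y_{n-1})$, which is nonzero by Proposition~\ref{prop:lines}(4). So $y_ny_{n+1}$ is nonconstant, and by permuting so is every $y_iy_{n+1}$ with $i\le n$.

The lines of the frame give a basis. By~\eqref{eq:gamma} and Lemma~\ref{lem:tree}, the specialized form $B$ is similar to the real symmetric tridiagonal matrix with $(i,i)$ entry $\cot\pi\theta_{i-1}+\cot\pi\theta_i$ and $(i,i+1)$ entry $1/\sin\pi\theta_i$. For generic real $\theta_0,\dots,\theta_n$, the addition formula for the cotangent shows that the successive pivots of this matrix are
\[
\cot\pi(\theta_0+\dots+\theta_{i-1})+\cot\pi\theta_i,\qquad i=1,\dots,n.
\]
Their product is $\sin\pi(\theta_0+\dots+\theta_n)/\prod_{j\le n}\sin\pi\theta_j$. Since $B$ is nondegenerate, $y_{n+1}\ne1$. The sign of $\cot\pi s+\cot\pi t$ is $\eta(s)+\eta(t)-\eta(s+t)$, so the signs of the pivots add up to $\sum_{j\le n+1}\eta(\theta_j)$. By continuity this is the signature whenever none of $\theta_0,\dots,\theta_{n+1}$ is an integer.
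\end{proof}

\begin{prop}\label{prop:A}
If $\Gamma=A_n$, then $\Omega=A_n$.
\end{prop}
\begin{proof}
The case $\Omega=H_n$ is excluded by~\eqref{eq:gamma} and Lemma~\ref{lem:galois}.

Suppose that $\Omega=F_4$. At most one $y_j$ is constant, so we may choose a frame in which $y_0,\dots,y_3$ are nonconstant. Their product $(y_4y_5)^{-1}$ is nonconstant too. Let $\Lambda$ be the localization of $\Z[\sqrt2][q]$ at the prime $(\sqrt2)$, with residue field $\mathbb F_2(q)$. For every nonconstant monomial $y$, the element $1-y$ is a unit of $\Lambda$. Writing $\gamma_{ij}=\gamma(a_i,a_j)$, we see from~\eqref{eq:gamma} that $\gamma_{12}$, $\gamma_{23}$ and
\[
1-\gamma_{12}-\gamma_{23}=\frac{(1-y_1)(1-y_2)(1-y_0y_1y_2y_3)}{(1-y_0y_1)(1-y_1y_2)(1-y_2y_3)}
\]
are units.

The two eigenvalues of $\rho(a_i^N)$ differ by a unit, so the orthogonal projection $\pi_i$ onto $\ell(a_i)$ lies in $\Lambda[\rho(a_i^N)]$. Modulo $\sqrt2$, the Burau representation of $A[F_4]$ is the direct sum of the planes spanned by $\alpha_1,\alpha_2$ and by $\alpha_3,\alpha_4$. Each $\pi_i$ reduces to an idempotent of rank one, supported on one of these planes. The traces $\gamma_{12},\gamma_{23}$ remain nonzero, so $\pi_1,\pi_2,\pi_3$ are supported on the same plane. As $\pi_1\pi_3=\pi_3\pi_1=0$, the sum $\pi_1+\pi_3$ is the identity of that plane. Therefore $\gamma_{12}+\gamma_{23}\equiv1$, a contradiction.

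It remains to exclude $\Omega=D_n$ and $\Omega=E_n$, so let $n\ge4$. The function $f$ is an odd step function. Each nonconstant $y_j$ contributes a jump of $2\operatorname{sgn}\nu(y_j)$ at every $\theta$ where $y_j=1$. Inverting all the $y_j$ replaces $f$ by $-f$, so we may assume that $f=n$ just to the right of $0$. Then $f$ jumps by $2n$ at $0$. Up to order, this leaves two possibilities for the parameters, in which all $\mu_j$ are positive integers.

\textit{Case 1. The parameters are $q^{\mu_0},\dots,q^{\mu_n},q^{-M}$, with $\mu_0\ge\dots\ge\mu_n$ and $\sum\mu_j=M$.}
The first jump after $0$ is at $1/M$, so $M=h$. The function $f$ never drops by more than $2$, so it equals $n-2$ on the whole interval $(1/h,e_2/h)$, and all jumps inside this interval cancel. Since $e_2\ge3$, this forces $\mu_0=h/2$. Hence $h/2\ge n$, which fails for $D_n$. For $E_n$ we have $e_2\ge4$, which also forces $\mu_1=h/3$. Hence $h/6\ge n-1$, which fails for $n=6,7,8$.

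\textit{Case 2. The parameters are $q^{\mu_1},\dots,q^{\mu_n},-q^{-k},-q^{-l}$, with $k\ge l$ and $\sum\mu_j=k+l$.}
The jumps are $+2$ at the multiples of each $1/\mu_j$, $-2$ at the odd multiples of $1/(2k)$ and, if $l\ne0$, $-2\operatorname{sgn}l$ at the odd multiples of $1/(2|l|)$. Since $-k<l\le k$ and $\mu_j<2k$, the first jump after $0$ is at $1/(2k)$. So $h=2k$.

Let $\Omega=D_n$. Then $k=n-1$, so $1\le\mu_j\le l$ for all $j$. If $l=1$, the product of $q^{\mu_1}$ and $-q^{-l}$ is constant, contrary to Lemma~\ref{lem:A}. So $l\ge2$. On $(0,1/2)$ the function $\sigma$ drops by $2$ exactly at the odd multiples of $1/(2k)$. Hence $f=\sigma-2$ just to the right of $1/(2l)\le1/4$. But there $\sigma\ge(n-1)/2>1$, so $|f|\ne\sigma$.

Let $\Omega=E_n$. The function $f$ never drops by more than $4$, whereas by Table~\ref{tab} a change of sign at a point of $(0,1/3]$ would require a drop of at least $6$. So $f$ and $\sigma$ have the same jumps on $(0,1/3]$. At $1/3$ only the $\mu_j$ can contribute, and they contribute positively. This excludes $E_6$, for which $\sigma$ drops at $1/3$.

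For $E_7$ and $E_8$ the function $\sigma$ has no jump at $1/3$ or at $1/6$. So no $\mu_j$ is divisible by $3$, and the jump of $-q^{-k}$ at $1/6$ must be cancelled by $-q^{-l}$. Thus $l$ is a negative multiple of $3$. For $E_7$ this gives $7\le\sum\mu_j=9+l\le6$, which is absurd. For $E_8$ the same argument at $1/5$ and $1/10$ shows that $5$ also divides $l$, so $\sum\mu_j=15+l\le0$, which is absurd as well.
\end{proof}

This establishes~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.

Our method depends on abelian subgroups whose rank equals that of the target, and it does not decide which virtual embeddings exist when the target has larger rank. In particular, we leave the following open.

\begin{que}
Does $A[F_4]$ or $A[H_4]$ virtually embed into $A[D_m]$ for some $m\ge5$?
\end{que}

\begin{thebibliography}{99}
\bibitem{AB} P.~Abramenko, K.~S.~Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.
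\bibitem{BM} J.~Behrstock, D.~Margalit, Curve complexes and finite index subgroups of mapping class groups, \emph{Geom. Dedicata} 118 (2006).
\bibitem{BeM} R.~W.~Bell, D.~Margalit, Injections of Artin groups, \emph{Comment. Math. Helv.} 82 (2007).
\bibitem{Bes} D.~Bessis, The dual braid monoid, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 36 (2003).
\bibitem{Best} M.~Bestvina, Non-positively curved aspects of Artin groups of finite type, \emph{Geom. Topol.} 3 (1999).
\bibitem{BKS} M.~Bestvina, B.~Kleiner, M.~Sageev, Quasiflats in CAT(0) 2-complexes, \emph{Algebr. Geom. Topol.} 16 (2016).
\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.
\bibitem{BMc} T.~Brady, J.~McCammond, Braids, posets and orthoschemes, \emph{Algebr. Geom. Topol.} 10 (2010).
\bibitem{BW1} T.~Brady, C.~Watt, A partial order on the orthogonal group, \emph{Comm. Algebra} 30 (2002).
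\bibitem{BW2} T.~Brady, C.~Watt, $K(\pi,1)$'s for Artin groups of finite type, \emph{Geom. Dedicata} 94 (2002).
\bibitem{CI} M.~Calvez, T.~Ito, Garside-theoretic analysis of Burau representations, arXiv:1401.2677.
\bibitem{CW} M.~Calvez, B.~Wiest, Acylindrical hyperbolicity and Artin--Tits groups of spherical type, \emph{Geom. Dedicata} 191 (2017).
\bibitem{CPP} A.~Cassella, G.~Paolini, G.~Paolini, First-order aspects of Artin groups, arXiv:2507.21575.
\bibitem{CMW} R.~Charney, J.~Meier, K.~Whittlesey, Bestvina's normal form complex and the homology of Garside groups, \emph{Geom. Dedicata} 105 (2004).
\bibitem{CGGW} M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses, B.~Wiest, On parabolic subgroups of Artin--Tits groups of spherical type, \emph{Adv. Math.} 352 (2019).
\bibitem{CP} M.~Cumplido, L.~Paris, Commensurability in Artin groups of spherical type, \emph{Rev. Mat. Iberoam.} 38 (2022).
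\bibitem{CIK} C.~W.~Curtis, N.~Iwahori, R.~Kilmoyer, Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs, \emph{Publ. Math. IH\'ES} 40 (1971).
\bibitem{DM} P.~Deligne, G.~D.~Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, \emph{Publ. Math. IH\'ES} 63 (1986).
\bibitem{LQ} A.~Licata, H.~Queffelec, Braid groups of type ADE, Garside monoids, and the categorified root lattice, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).
\bibitem{Mar} I.~Marin, Residual nilpotence for generalizations of pure braid groups, in \emph{Configuration Spaces}, CRM Series 14, Ed. Norm., Pisa, 2012.
\bibitem{Osin} D.~Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Sor} I.~Soroko, Artin groups of types $F_4$ and $H_4$ are not commensurable with that of type $D_4$, \emph{Topology Appl.} 300 (2021).
\end{thebibliography}

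\end{document}
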